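\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand\kR{\mathcal{R}}
\newcommand\kK{\mathcal{K}}
\newcommand\ka{\mathfrak{a}}
\newcommand\kh{\mathfrak{h}}
\newcommand\la{\lambda}
\newcommand\fin{\hfill$\blacksquare$\medskip}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{rem}{Remark}[section]

\title{Sharp estimates of the hypergeometric functions of Heckman and Opdam:
a short proof by barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Schapira's sharp estimates of the hypergeometric
functions $G_0$ and $F_0$, for all root systems and all positive
multiplicities. We place $G_0$ between two explicit functions by means of a
minimum principle for one first order equation. No series expansion and no
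Harnack principle is needed. The same minimum principle yields the estimates
of the derivatives of $G_\la$, in a slightly stronger form.
\end{abstract}

\bigskip
\noindent{\bf Key Words:} Cherednik operators, hypergeometric functions, root
systems, minimum principle, barriers.

\bigskip
\noindent{\bf A.M.S. Classification.} {\it Primary:} 33C67.
{\it Secondary:} 33E30, 43A90.

\section{Introduction}

Harmonic analysis on a symmetric space of noncompact type depends on a good
control of the ground spherical function. Harish-Chandra determined its decay
up to a polynomial factor, and Anker \cite{A} found the exact factor. Heckman
and Opdam \cite{HO} extended the spherical functions to a family $F_\la$ in
which the root multiplicities vary continuously. Using the operators of
Cherednik \cite{C}, Opdam \cite{O} then wrote $F_\la$ as the average of a
nonsymmetric function $G_\la$, which solves a system of first order. Anker's
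estimate was carried over to $F_0$ by Sawyer \cite{Saw} in type $A$, and by
Schapira \cite{S} in general. The central result of \cite{S} is the finer
two-sided estimate of $G_0$ in all the Weyl chambers. It implies the estimate
of $F_0$, and it underlies the study of the heat kernel in that paper.

Schapira's proof, which is the only one we know, starts from the
Harish-Chandra series of $F_\la$. From it he derives an expansion of $G_0$ in
each chamber, with polynomial coefficients, one of which is known from a
computation of Opdam. Three inductions then bound the leading coefficients
from above, the remaining ones from above, and the leading ones from below.
This gives the result far from the walls, and a local Harnack principle
extends it to the whole space. Series expansions are also the tool of
Narayanan, Pasquale and Pusti \cite{NPP}, who treated $F_\la$ for real $\la$.
Recently McSwiggen and Sahi \cite{MS} represented $G_\la$ as the Laplace
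transform of a positive measure, and Langen \cite{L} recovered this measure
from an integral form of the equation (\ref{radial}) below. We do not use
this representation.

Here we prove the estimates of $G_0$ and $F_0$ (Theorems 3.2 and 3.1 of
\cite{S}) directly from the equation satisfied by $G_0$ along the rays issued
from the origin. Our observation is that the expected estimate is almost a
barrier for this equation. A suitable dilation of its polynomial factor makes
it a supersolution, and another one makes it a subsolution, up to an error
which is absorbed by a bounded factor. The barriers are valid on the whole
space, so the walls need no separate treatment. The proof occupies
Subsections \ref{secmin} and \ref{secsharp}. In Subsection \ref{secder},
which is a complement, we apply the same minimum principle to the derivatives
of $G_\la$.

Several ingredients are borrowed. The idea of following a whole Weyl group
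orbit along a ray is due to de Jeu \cite{J} and Opdam \cite{O}, and our
minimum principle is a variant of the arguments of \cite[Section 3.1]{S}. Our
Lemma \ref{reflection} is a version without chambers of \cite[Lemma 3.5]{S}.
The operator $S$ below is the one which governs Schapira's leading
coefficients, and he too uses the simple roots for the lower bound. Barriers
are a familiar tool for heat kernels \cite{AO}, \cite{P}; see also the related
work of Anker and Trojan \cite{AT} on the Dunkl kernel of dihedral groups. All
the facts that we borrow from \cite{S} are proved again here.

\section{Preliminaries}

We keep the notation of \cite{S}. Thus $\kR$ is a nonempty integral root
system, possibly nonreduced, in a Euclidean space $\ka$ with complexification
$\kh$. The sets of positive, positive indivisible and simple roots are
$\kR^+$, $\kR_0^+$ and $\Pi$, and we put $N=|\kR_0^+|$. The Weyl group $W$ is
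generated by the reflections $r_\alpha x=x-(\alpha^\vee,x)\alpha$, where
$\alpha^\vee=2\alpha/|\alpha|^2$. A point $x$ is regular if $(\alpha,x)\ne0$
for every root, and $x^+$ is the point of the orbit $Wx$ lying in the closed
positive chamber $\overline{\ka_+}$. We use three elementary facts
\cite[Chap.~VI, \S1]{B}:
\begin{itemize}
\item every positive root is a sum of simple roots, whose number is its height;
\item if $\alpha\in\Pi$, then $r_\alpha$ permutes
$\kR_0^+\smallsetminus\{\alpha\}$;
\item $|(\alpha^\vee,\beta)|\le3$ for all $\alpha\in\kR$ and $\beta\in\kR_0^+$.
\end{itemize}
Let $k:\kR\to(0,\infty)$ be $W$-invariant. (If $k$ is only nonnegative, one
first discards the roots of multiplicity zero, as in \cite{S}.) We set
$k_{2\alpha}=0$ if $2\alpha\notin\kR$, and
$\rho=\frac12\sum_{\alpha\in\kR^+}k_\alpha\alpha$. We write $s_+=\max(s,0)$.
The notation $f\asymp g$ means that $f/g$ lies between two positive constants
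depending only on $\kR$ and $k$.

The Cherednik operators are
$$T_\xi f(x)=\partial_\xi f(x)+\sum_{\alpha\in\kR^+}k_\alpha
\frac{(\alpha,\xi)}{1-e^{-(\alpha,x)}}\{f(x)-f(r_\alpha x)\}-(\rho,\xi)f(x).$$
By \cite[Section 3]{O}, for each $\la\in\kh$ there is a unique analytic
function $G_\la$ on $\ka$ with $G_\la(0)=1$ and
$T_\xi G_\la=(\la,\xi)G_\la$ for all $\xi\in\ka$. It is jointly analytic in
$(\la,x)$ and entire in $\la$, and
\begin{equation}\label{average}
F_\la(x)=\frac1{|W|}\sum_{w\in W}G_\la(wx).
\end{equation}
Uniqueness shows that $G_0$ is real valued. We need nothing else from the
theory.

\medskip\noindent\textit{The equation along rays.}
Let $Ef(x)=\frac{d}{dt}f(tx)|_{t=1}$ be the Euler operator. Let
$\chi(s)=s/(1-e^{-s})$, which is smooth and positive on $\R$, and set
$$\kK f(x)=Ef(x)+\sum_{\alpha\in\kR^+}k_\alpha\,\chi((\alpha,x))
\{f(x)-f(r_\alpha x)\}-(\rho,x)f(x).$$
Choosing $\xi=x$ in the equations of $G_\la$, we get
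\begin{equation}\label{radial}
\kK G_\la(x)=(\la,x)\,G_\la(x),\qquad x\in\ka.
\end{equation}
If $\phi$ is $W$-invariant and differentiable along rays, then clearly
\begin{equation}\label{gauge}
\kK(e^\phi f)=e^\phi\{\kK f+(E\phi)f\}.
\end{equation}

\section{Estimates}

\subsection{A minimum principle}\label{secmin}

\begin{lem}\label{minimum}
Let $f:\ka\to\R$ be continuous, with $f(0)>0$. Assume that at every regular
zero $x$ of $f$, the derivative $Ef(x)$ exists and $\kK f(x)>0$. Then $f\ge0$
on $\ka$.
\end{lem}
\textbf{Proof of the lemma:} Fix a regular point $y$, and consider the closed
set $Y=\{twy\mid t\ge0,\ w\in W\}$. Suppose that $f$ vanishes somewhere on
$Y$, and let $x$ be a zero of least norm in $Y$. Then $x\ne0$, so $x$ is
regular, and $f(twx)>0$ for $0\le t<1$ and $w\in W$. Hence $Ef(x)\le0$, and
$f(r_\alpha x)\ge0$ for every $\alpha$. Since $f(x)=0$ and $\chi>0$, we obtain
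$\kK f(x)\le0$, a contradiction. Thus $f(y)>0$, and the regular points are
dense. \fin

\subsection{Sharp global estimates}\label{secsharp}

The polynomial factor in the estimate of $G_0$ is
$$P(x)=\prod_{\beta\in\kR_0^+}\big(1+(\beta,x)_+\big).$$
We first look at its behavior under reflections.

\begin{lem}\label{reflection}
Let $x\in\ka$, $\alpha\in\kR^+$ and $s=(\alpha,x)$.
\begin{enumerate}
\item If $\alpha\in\kR_0^+$ and $s\ge0$, then $(1+s)P(r_\alpha x)\le P(x)$,
with equality if $\alpha\in\Pi$.
\item In all cases, $|P(r_\alpha x)-P(x)|\le\{(1+3|s|)^N-1\}\,P(x)$.
\end{enumerate}
\end{lem}
\textbf{Proof of the lemma:} We pass from $P(x)$ to $P(r_\alpha x)$ by
replacing each $(\beta,x)$ with
$$(r_\alpha\beta,x)=(\beta,x)-(\alpha^\vee,\beta)s.$$
Consider the first claim. The roots $\beta\in\kR_0^+$ such that
$r_\alpha\beta$ is positive are permuted by $r_\alpha$, so their total
contribution is unchanged. Every other $\beta$ satisfies
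$(\alpha^\vee,\beta)>0$, so its factor does not increase. One of these is
$\beta=\alpha$, whose factor drops from $1+s$ to $1$, and it is the only one
if $\alpha$ is simple.

For the second claim, note that each factor is at least $1$ and changes by at
most $3|s|$. So $P(r_\alpha x)/P(x)=\prod_\beta(1+\delta_\beta)$ with
$|\delta_\beta|\le3|s|$, and it suffices to expand the product. \fin

\begin{theo}\label{main}
In $\ka$,
$$G_0(x)\asymp e^{-(\rho,x^+)}
\prod_{\alpha\in\kR_0^+\,\mid\,(\alpha,x)\ge0}\big(1+(\alpha,x)\big).$$
In $\overline{\ka_+}$,
$$F_0(x)\asymp e^{-(\rho,x)}\prod_{\alpha\in\kR_0^+}\big(1+(\alpha,x)\big).$$
\end{theo}
\textbf{Proof of the theorem:} Let
$\sigma(x)=(\rho,x^+)=\frac12\sum_{\alpha\in\kR^+}k_\alpha|(\alpha,x)|$. This
function is $W$-invariant and satisfies $E\sigma=\sigma$. We have
$$(\rho,x)+\sigma(x)=\sum_{\alpha\in\kR^+}k_\alpha(\alpha,x)_+
\quad\text{and}\quad\chi(s)=s_++b(s),\quad\text{where }
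b(s)=\frac{|s|}{e^{|s|}-1}.$$
Therefore (\ref{gauge}) gives
\begin{equation}\label{split}
\kK(e^{-\sigma}f)=e^{-\sigma}\{Ef-Sf+Df\},
\end{equation}
where
\begin{align*}
Sf(x)&=\sum_{\alpha\in\kR^+}k_\alpha(\alpha,x)_+f(r_\alpha x)
=\sum_{\alpha\in\kR_0^+}(k_\alpha+2k_{2\alpha})(\alpha,x)_+f(r_\alpha x),\\
Df(x)&=\sum_{\alpha\in\kR^+}k_\alpha\,b((\alpha,x))\{f(x)-f(r_\alpha x)\}.
\end{align*}
We write $P_t(x)=P(tx)$ for $t>0$.

\medskip\noindent\textit{Step $1$: The main part $E-S$.}
Let $m$ be the sum of the heights of the roots in $\kR_0^+$, and set
$$A=\max_{\alpha\in\kR_0^+}(k_\alpha+2k_{2\alpha}),\qquad
a=\frac1m\min_{\alpha\in\kR_0^+}(k_\alpha+2k_{2\alpha}),$$
so that $0<a\le A$. We claim that
\begin{equation}\label{key}
a\,EP\le SP\le A\,EP.
\end{equation}
With $\theta(s)=s_+/(1+s_+)$, we have
$$EP(x)=P(x)\sum_{\alpha\in\kR_0^+}\theta((\alpha,x)).$$
By the first part of Lemma \ref{reflection},
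$$(\alpha,x)_+P(r_\alpha x)\le\theta((\alpha,x))P(x)\qquad(\alpha\in\kR_0^+),$$
with equality if $\alpha\in\Pi$. This proves the upper bound in (\ref{key}).
Next, $\theta$ is subadditive on $\R$, since
$\theta(s+s')\le\theta(s_++s'_+)\le\theta(s)+\theta(s')$. Writing each positive
root as a sum of simple roots, and then keeping only the simple roots in
$SP$, we get the lower bound:
$$a\,EP(x)\le am\,P(x)\sum_{\alpha\in\Pi}\theta((\alpha,x))\le SP(x).$$
Now $E$ and $S$ scale differently: $EP_t(x)=(EP)(tx)$, whereas
$SP_t(x)=t^{-1}(SP)(tx)$. Hence (\ref{key}) means that
\begin{equation}\label{signs}
(E-S)P_A\ge0\quad\text{and}\quad(E-S)P_a\le0.
\end{equation}

\noindent\textit{Step $2$: The remainder $D$.}
Set
$$H(x)=\sum_{\alpha\in\kR^+}k_\alpha\int_0^{|(\alpha,x)|}
\frac{(1+4Au)^N-1}{e^u-1}\,du.$$
The integrand is bounded near $0$ and decays exponentially. So $H$ is a
bounded, continuous, $W$-invariant function, with $H(0)=0$ and
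$$EH(x)=\sum_{\alpha\in\kR^+}k_\alpha\,b((\alpha,x))
\big\{(1+4A|(\alpha,x)|)^N-1\big\}.$$
The second part of Lemma \ref{reflection}, applied at the point $tx$, shows
that at every regular point
\begin{equation}\label{remainder}
|DP_t|<(EH)P_t\qquad\text{for }0<t\le A.
\end{equation}

\noindent\textit{Step $3$: Conclusion.}
Our barriers are
$$U=e^{H-\sigma}P_A\quad\text{and}\quad V=e^{-H-\sigma}P_a.$$
They are continuous and equal to $1$ at the origin. By (\ref{gauge}),
(\ref{split}), (\ref{signs}) and (\ref{remainder}), at every regular point
\begin{align*}
\kK U&=e^{H-\sigma}\{(E-S)P_A+DP_A+(EH)P_A\}>0,\\
\kK V&=e^{-H-\sigma}\{(E-S)P_a+DP_a-(EH)P_a\}<0.
\end{align*}
Since $\kK G_0=0$, Lemma \ref{minimum} applies to $(1+\epsilon)U-G_0$ and to
$(1+\epsilon)G_0-V$ for every $\epsilon>0$. Thus
\begin{equation}\label{explicit}
V\le G_0\le U\qquad\text{on }\ka.
\end{equation}
As $H$ is bounded and $P_a\asymp P\asymp P_A$, we obtain
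$G_0\asymp e^{-\sigma}P$, which is the first estimate.

Finally, for $x\in\overline{\ka_+}$ and $w\in W$,
$$0<P(wx)\le\prod_{\beta\in\kR_0^+}\big(1+|(\beta,wx)|\big)=P(x).$$
So the second estimate follows from the first one and (\ref{average}). \fin

\begin{rem}\emph{
The positivity of $G_0$ is a consequence of the proof. Moreover the bounds
(\ref{explicit}) are explicit. In particular, the constants in Theorem
\ref{main} are uniform when $k$ ranges over a compact set of positive
multiplicities.}
\end{rem}

\subsection{Estimates of the derivatives}\label{secder}

The next result is Theorem 3.4 of \cite{S} with $G_0$ in place of $F_0$. It
implies that theorem, because $G_0\le|W|F_0$. The proof in \cite{S} runs
through the faces of the chambers and uses Taylor expansions near each of
them. We differentiate (\ref{radial}) instead, since its coefficients are
smooth across the walls.

\begin{theo}\label{derivatives}
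For any polynomials $p$ and $q$, there is a constant $C$ such that
$$\Big|p\Big(\frac{\partial}{\partial\la}\Big)
q\Big(\frac{\partial}{\partial x}\Big)G_\la(x)\Big|
\le C(1+|x|)^{\deg p}(1+|\la|)^{\deg q}\,G_0(x)\,
e^{\max_w\Re(w\la,x)}$$
for all $\la\in\kh$ and $x\in\ka$.
\end{theo}
\textbf{Proof of the theorem:} As in \cite{S}, Cauchy's formula in $\la$, on
polydiscs of radius $1/(1+|x|)$, reduces the statement to the case $p=1$. Let
$\Lambda(x)=\max_w\Re(w\la,x)$ and $\Psi=e^\Lambda G_0$. Since $\Lambda$ is
$W$-invariant and $E\Lambda=\Lambda$, (\ref{gauge}) gives
$(\kK-\Lambda)\Psi=0$. Let $u_j=\nabla^jG_\la$ be the tensor of derivatives of
order $j$, measured in the Hilbert--Schmidt norm. We show by induction that
\begin{equation}\label{induction}
|u_j|\le C_j(1+|\la|)^j\Psi,
\end{equation}
where here and below the constants are independent of $\la$ and $x$.

\medskip\noindent\textit{Step $1$: A differential inequality.}
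We differentiate (\ref{radial}) $j$ times, using $\nabla^jE=(E+j)\nabla^j$.
This gives
$$(E+j)u_j+\sum_{\alpha\in\kR^+}k_\alpha\chi((\alpha,x))
\{u_j(x)-r_\alpha^{\otimes j}u_j(r_\alpha x)\}-(\rho+\la,x)u_j=v_j,$$
where $v_0=0$ and, for $j\ge1$,
\begin{align*}
|v_j(x)|\le{}&C(1+|\la|)|u_{j-1}(x)|\\
&+C\sum_{i=1}^j\sum_{\alpha\in\kR^+}|\chi^{(i)}((\alpha,x))|
\,\{|u_{j-i}(x)|+|u_{j-i}(r_\alpha x)|\}.
\end{align*}
At a point where $u_j\neq0$, we take the real part of the Hermitian product
of this equation with $u_j/|u_j|$. As $r_\alpha^{\otimes j}$ is unitary and
$\Re(\la,x)\le\Lambda(x)$, we find
\begin{equation}\label{inequality}
(\kK-\Lambda+j)|u_j|\le|v_j|.
\end{equation}

\noindent\textit{Step $2$: The case $j=0$.}
Let $f=e^{\epsilon(1+|x|)}\Psi-|u_0|$ with $\epsilon>0$, so that $f(0)>0$. At
a regular zero of $f$ we have $u_0\ne0$, and
$$\kK f=(\kK-\Lambda)f\ge\epsilon|x|\,e^{\epsilon(1+|x|)}\Psi>0.$$
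Lemma \ref{minimum} gives $f\ge0$. Letting $\epsilon\to0$, we get
(\ref{induction}) with $C_0=1$.

\medskip\noindent\textit{Step $3$: The case $j\ge1$.}
For $i\ge1$, the function $\chi^{(i)}$ is bounded on $\R$ and decays
exponentially at $-\infty$. By Theorem \ref{main} and Lemma \ref{reflection},
for $\alpha\in\kR^+$ the ratio $\Psi(r_\alpha x)/\Psi(x)$ is bounded when
$(\alpha,x)\ge0$, and it is at most $C(1+|(\alpha,x)|)^N$ otherwise. Hence
$|\chi^{(i)}((\alpha,x))|\,\Psi(r_\alpha x)\le C\Psi(x)$, and the induction
hypothesis yields
$$|v_j|\le B(1+|\la|)^j\Psi$$
for some constant $B$. Let $f=(B+1)(1+|\la|)^j\Psi-|u_j|$. Evaluating
(\ref{inequality}) at the origin gives $j|u_j(0)|\le|v_j(0)|$, so $f(0)>0$. At
a regular zero of $f$ we have $u_j\neq0$, and
$$\kK f=(\kK-\Lambda+j)f\ge\{j(B+1)-B\}(1+|\la|)^j\Psi>0.$$
Lemma \ref{minimum} now gives (\ref{induction}) with $C_j=B+1$. \fin

\end{document}
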